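# Upper bound on the magnetic field induced by superconductivity at the muon site, with application to the B phase of UPt₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper bounds on the spontaneous field seen by a muon in a superconductor. For any mean-field pairing state of a nonmagnetic metal, homogeneous or not, a short-range hyperfine field cannot exceed three times the maximum gap multiplied by a weighted normal-state density of states. The finite-temperature form of this bound is sharp near $T_c$. For a point-like muon in an isotropic band we obtain the field exactly to first order in the gap. Its orbital part is at most $\mu_0ek_F\bar\Delta/24\pi\hbar$, where $\bar\Delta$ is the rms gap, for every phase shift and every gap odd in $k_z$. Applied to UPt₃, this model limits the change of the zero field linewidth to 0.05 μT, against an experimental bound of 3 μT. The limit is the same for the singlet $E_{1g}$ and the triplet $E_{2u}$ states.

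PACS numbers: 74.70.Tx, 74.20.Rp, 76.75.+i

The low temperature superconducting phase of UPt₃, the B phase, is widely believed to be chiral. The usual candidates are the singlet $E_{1g}$ state, with gap $k_z(k_x+ik_y)$, and the triplet $E_{2u}$ state, with gap $k_z(k_x+ik_y)^2$ and $\mathbf d\parallel\mathbf c$ [1]. Josephson, Kerr effect and neutron experiments support broken time reversal symmetry [2].

Zero field muon spin relaxation (μSR) gives a less clear picture. Luke *et al.* found an extra relaxation in the B phase [3]. Dalmas de Réotier *et al.* found none in well annealed crystals, and bounded the change of the internal field by about 3 μT [4]. They compared this with an orbital field of 0.6 μT [5] and a field of about 300 μT from the spin of the pairs [6]. They judged their data consistent with singlet pairing, and left open what field a nonsinglet state should produce. The size and origin of such fields are still debated [7].

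In this letter we bound the field theoretically; no new measurement is reported. We first prove an inequality valid for any pairing state. We then calculate the field that the muon, as a scatterer, creates at its own site. We set $\hbar=k_B=1$ in the derivations, and $\sum_\omega$ runs over $\omega=\pi T,3\pi T,\dots$

Consider a metal on a lattice with the Bogoliubov–de Gennes Hamiltonian

$$H=\begin{pmatrix}h&D\\ D^\dagger&-h^*\end{pmatrix}.\tag{1}$$

The operator $h$ contains the bands, the spin-orbit coupling, the potential of the muon and any nonmagnetic disorder. We assume only that it is invariant under time reversal. The pair potential $D$ is arbitrary, with operator norm at most $\Delta_m$. It may be nonunitary, contain domain walls, or have relaxed self-consistently around the muon.

A component $B$ of the field at the muon is the expectation value of a Hermitian one-body operator $b$ that is odd under time reversal. We take $b$ to be of finite rank. This covers the contact field, and the dipolar and orbital fields of all electrons within any given distance. With $|b|=(b^2)^{1/2}$, define the weighted normal-state density of states $\rho_b(E)=\mathrm{Tr}[\,|b|\,\delta(E-h)]$. Our general result is

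$$|B|\le T\sum_\omega\frac{\Delta_m^2}{\omega}\int\frac{\rho_b(E)\,dE}{\omega^2+\Delta_m^2+E^2}.\tag{2}$$

Let $\rho$ be the supremum of the Lorentzian averages of $\rho_b$, centred on $E=0$, with half width at least $\Delta_m$. It does not exceed $\sup_E\rho_b(E)$. Then at every temperature, including $T=0$,

$$|B|\le3\rho\Delta_m.\tag{3}$$

The proof confines the Green function to an operator ball, in the spirit of Weyl's limit circle [8]. Write $\mathrm{Re}\,X=(X+X^\dagger)/2$ and $\mathrm{Im}\,X=(X-X^\dagger)/2i$, and let $G$ be the electron block of $(i\omega-H)^{-1}$. Time reversal makes the trace of $b$ times any real function of $h$ vanish. In particular $\mathrm{Tr}\,b=0$, so the Matsubara expansion of the Fermi function gives

$$B=2T\sum_\omega\mathrm{Tr}[\,b\,\mathrm{Re}\,G].$$

Eliminating the hole block, we have

$$Z\equiv iG=(\omega+ih+M)^{-1},\qquad M=D(\omega-ih^*)^{-1}D^\dagger .$$

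Now $(\omega-ih^*)^{-1}=(1+U)/2\omega$ with $U$ unitary. Put $a=\Delta_m^2/2\omega$, and let $W$ be the row operator $\big(D,\ (\Delta_m^2-DD^\dagger)^{1/2}\big)$, which has norm $\Delta_m$. Then

$$M-a=\frac1{2\omega}\,W\begin{pmatrix}U&0\\0&-1\end{pmatrix}W^\dagger=aC,\qquad\|C\|\le1.$$

With $\Lambda=\omega+a+ih$ this gives $1-\Lambda Z=aCZ$, and hence

$$(1-\Lambda Z)^\dagger(1-\Lambda Z)\le a^2Z^\dagger Z.$$

Introduce the positive operator $R$ by $R^2=\Lambda^\dagger\Lambda-a^2=\omega^2+\Delta_m^2+h^2$, and put $Y=RZ-R^{-1}\Lambda^\dagger$. Since $R$ and $\Lambda$ commute, the last inequality reads $Y^\dagger Y\le a^2R^{-2}$. Thus $C'=YR/a$ is a contraction, and

$$Z=R^{-2}\Lambda^\dagger+aR^{-1}C'R^{-1}.\tag{4}$$

Because $\mathrm{Re}\,G=\mathrm{Im}\,Z$, we obtain

$$-aR^{-2}\le\mathrm{Re}\,G+hR^{-2}\le aR^{-2}.$$

The term $hR^{-2}$ is a function of $h$ and does not contribute to $B$. Taking the trace in an eigenbasis of $b$ gives $|\mathrm{Tr}[\,b\,\mathrm{Re}\,G]|\le a\,\mathrm{Tr}[\,|b|R^{-2}]$. Summing over $\omega$ proves Eq. (2).

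To deduce Eq. (3), note that Eq. (2) implies $|B|\le\rho\Delta_m\Phi$, where

$$\Phi=\pi T\sum_\omega\frac{\Delta_m}{\omega\sqrt{\omega^2+\Delta_m^2}}\le\frac{\Delta_m}{\sqrt{\pi^2T^2+\Delta_m^2}}+\frac12\,\mathrm{arsinh}\frac{\Delta_m}{2\pi T}.\tag{5}$$

Here we kept the first term and, the summand being convex, bounded the others by an integral from $2\pi T$. Hence $\Phi<1.93$ for $T\ge\Delta_m/20$, and $\Phi<1.09$ for $T\ge\Delta_m/4$.

For $T<\Delta_m/4$ we keep $H$ fixed and compare the Fermi functions at $T$ and at $\Delta_m/4$. They differ by at most $\eta^2/[2(E^2+\eta^2)]$, with $\eta=\Delta_m/2$. The electron block of $\eta^2/(H^2+\eta^2)$ is $\eta\,\mathrm{Re}\,Z$, evaluated at $\omega=\eta$. By Eq. (4) it is at most $(\eta^2+\Delta_m^2)R^{-2}$. The two fields therefore differ by at most $(\pi/2)\rho\,(\eta^2+\Delta_m^2)^{1/2}<1.76\,\rho\Delta_m$. Since $1.09+1.76<3$, Eq. (3) follows.

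We now calculate the field in the usual model of a point scatterer. The band is $\xi_k=(k^2-k_F^2)/2m^*$, with density of states $N_0=m^*k_F/2\pi^2$ per spin. The muon is a spin-independent zero-range potential $V$ with $s$-wave phase shift $\delta$. The gap $\Delta_{\mathbf k}$ is spatially uniform and smoothly cut off away from the Fermi surface. It is unconventional, in that some rotation or reflection multiplies it by a phase factor different from 1.

We first take a singlet, or a triplet with $\mathbf d\parallel\mathbf c$. The spin density then vanishes everywhere. Indeed, spin rotations about $\mathbf c$ leave $H$ invariant, and a spin rotation by $\pi$ about a perpendicular axis at most changes the sign of the gap. Only the orbital field remains. Its $c$ component is given by the Biot–Savart operator $b=-\mu_0eL_z/4\pi m^*r^3$.

For each spin the bulk propagators are

$$G_0(\mathbf k)=-\frac{i\omega+\xi_k}{\omega^2+\xi_k^2+|\Delta_{\mathbf k}|^2},\qquad F(\mathbf k)=-\frac{\Delta_{\mathbf k}}{\omega^2+\xi_k^2+|\Delta_{\mathbf k}|^2}.$$

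By symmetry $F(\mathbf r=0)=0$. The $t$ matrix [9] is therefore diagonal, with electron element $t_e=[V^{-1}-G_0(\mathbf r=0)]^{-1}$ and hole element $t_h=-t_e^*$. The exact electron propagator is

$$G(\mathbf r,\mathbf r')=G_0(\mathbf r-\mathbf r')+G_0(\mathbf r)\,t_e\,G_0(\mathbf r')+F(\mathbf r)\,t_h\,F^*(\mathbf r').\tag{6}$$

The first two terms are symmetric in $\mathbf r$ and $\mathbf r'$ and carry no current. Summing over spin and over both signs of the frequency,

$$B_{\rm orb}=4T\sum_\omega\mathrm{Re}\,t_h\int F^*\,b\,F\,d^3r.\tag{7}$$

Let $\langle\cdots\rangle$ denote the average over the directions of $\mathbf k$. The function $F(\mathbf r)$ is a superposition of waves $u(\mathbf r)=\langle\phi(\hat{\mathbf k})e^{i\mathbf k\cdot\mathbf r}\rangle$, each with a fixed $|\mathbf k|$. Expand $\phi=\sqrt{4\pi}\sum c_{lm}Y_{lm}$, so that $\sum|c_{lm}|^2=\langle|\phi|^2\rangle$ and $u=\sqrt{4\pi}\sum c_{lm}i^lj_l(kr)Y_{lm}(\hat{\mathbf r})$. The integral $\int_0^\infty j_l^2(x)\,dx/x=1/[2l(l+1)]$ gives

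$$\int u^*\frac{L_z}{r^3}u\,d^3r=2\pi Q[\phi],\qquad Q[\phi]=\sum_{l\ge1,\,m}\frac{m\,|c_{lm}|^2}{l(l+1)},\tag{8}$$

whatever the value of $|\mathbf k|$.

We let $\Delta_m/\epsilon_F\to0$ at fixed $\Delta_m/T$ and $\delta$, where $\epsilon_F$ is the Fermi energy. Put $\Omega=(\omega^2+|\Delta_{\mathbf k}|^2)^{1/2}$ and $g=\langle\omega/\Omega\rangle$ on the Fermi surface. Rescaling $\xi_k$ by $\Delta_m$, we find at each Matsubara frequency

$$F(\mathbf r)\to-\pi N_0\Big\langle\frac{\Delta_{\mathbf k}}{\Omega}e^{i\mathbf k\cdot\mathbf r}\Big\rangle,\qquad \pi N_0\,t_e\to\frac1{-\cot\delta+ig},$$

and therefore

$$\pi N_0\,\mathrm{Re}\,t_h\to\tau(g)=\frac{\sin\delta\cos\delta}{\cos^2\delta+g^2\sin^2\delta}.$$

The limit may be taken inside Eq. (7). To see this, use the seminorm $\|u\|^2=\int u^*|L_z|r^{-3}u\,d^3r$. By the calculation of Eq. (8), each wave has $\|u\|^2\le\pi\langle|\phi|^2\rangle$ and depends continuously on $|\mathbf k|$ in this seminorm. The triangle inequality and dominated convergence in $\xi_k$ then show that $F$ converges in the seminorm, with $\|F\|\le{\rm const}\times N_0\Delta_m/\omega$. Also

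$$|t_h|^{-1}\ge|\mathrm{Im}\,G_0(\mathbf r=0)|\ge\frac{\pi N_0\,\omega}{2\sqrt{\omega^2+\Delta_m^2}},$$

so $N_0|t_h|$ is uniformly bounded. The terms of Eq. (7) are thus dominated by a multiple of the summable sequence $\Delta_m^2/\omega^2$. Up to $o(\Delta_m)$,

$$B_{\rm orb}=-\frac{\mu_0ek_F}{\pi\hbar}\,T\sum_\omega\tau(g)\,Q\!\left[\frac{\Delta_{\mathbf k}}{\Omega}\right].\tag{9}$$

The effective mass has cancelled, and the field is of first order in the gap.

Equation (9) can be bounded without knowing the shape of the gap. We have $|Q[\phi]|\le q\langle|\phi|^2\rangle$ with $q=1/2$, because $|m|\le l$. If the gap is odd in $k_z$, only odd $l-m$ occur, so that $|m|\le l-1$. We may then take $q=1/6$, since $(l-1)/[l(l+1)]\le1/6$ for every integer $l\ge1$.

Next, $\langle|\Delta_{\mathbf k}|^2/\Omega^2\rangle=1-\langle\omega^2/\Omega^2\rangle\le1-g^2$. The function $|\tau(g)|(1-g^2)$ decreases with $g$. By convexity $g\ge\omega/(\omega^2+\bar\Delta^2)^{1/2}$, where $\bar\Delta^2=\langle|\Delta_{\mathbf k}|^2\rangle$. Hence

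$$|\tau Q|\le q\,\frac{|\sin\delta\cos\delta|\,\bar\Delta^2}{\omega^2+\bar\Delta^2\cos^2\delta}.$$

Using $T\sum_\omega(\omega^2+E^2)^{-1}=\tanh(E/2T)/4E$, we obtain

$$|B_{\rm orb}|\le qB_0\,|\sin\delta|\tanh\frac{\bar\Delta|\cos\delta|}{2T}\le qB_0,\qquad B_0=\frac{\mu_0ek_F\bar\Delta}{4\pi\hbar}.\tag{10}$$

The value $q=1/6$ holds for all $E_{1g}$ gaps and all $E_{2u}$ gaps with $\mathbf d\parallel\mathbf c$, whatever the basis functions and the relative amplitude of the two components.

A lower bound shows that this is the true size of the field. For $\Delta_{\mathbf k}\propto Y_{21}$ or $Y_{32}$, all terms of $Q$ are positive. The first has weight $1/6$ and coefficient $|c_{lm}|=\langle|\Delta_{\mathbf k}|^2/\Omega\rangle/\bar\Delta\ge\bar\Delta/(\omega^2+\Delta_m^2)^{1/2}$. Since $|\tau|\ge|\sin\delta\cos\delta|$,

$$|B_{\rm orb}|\ge\frac{B_0}{12}\,|\sin2\delta|\,\frac{\bar\Delta}{\Delta_m}\tanh\frac{\Delta_m}{2T}.\tag{11}$$

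The first bound in Eq. (10) and Eq. (11) coincide for $\Delta_m\ll T$. At $\delta=\pi/2$ the first-order field vanishes.

The same calculation shows that Eq. (2) is sharp. Take a two-dimensional band with $\Delta_{\mathbf k}=\Delta_me^{i\varphi}$, where $\varphi$ is the polar angle of $\mathbf k$. Let the phase shift be $\delta$ in the channel $m=0$, $-\delta$ in the channels $m=\pm2$, and zero elsewhere. Choose $b=b_0(P_+-P_-)$, where $P_\pm$ project on two time-reversed local orbitals with $m=\pm1$. If each orbital has density of states $\rho_1$ per spin, then $\rho_b(0)=4|b_0|\rho_1$.

Pairing couples the electron channel $m$ only to the hole channel $m-1$. The scatterer therefore affects these orbitals only through a term $Ft_hF^*$, with $g=\omega/\Omega$ and phase shift $\pm\delta$. Their occupations change by $\pm2\pi\rho_1T\sum_\omega\tau\Delta_m^2/\Omega^2$ per spin, and to first order

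$$|B|=\frac\pi2\,\rho_b(0)\,\Delta_m|\sin\delta|\tanh\frac{\Delta_m|\cos\delta|}{2T}.\tag{12}$$

This has the form of the current through a ballistic Josephson contact [10]. For $\delta=\pi/4$ and $\Delta_m\ll T$ it equals $\pi\rho_b(0)\Delta_m^2/8T$, which is the right-hand side of Eq. (2) in the same limit. At $T=\Delta_m/20$ the choice $\cos\delta=1/4$ still gives $1.50\,\rho_b(0)\Delta_m$, against the coefficient 1.93 from Eq. (5).

We turn to pairs that carry a net spin. Let the two spin species be paired separately, with gaps $\Delta_\uparrow$ and $\Delta_\downarrow$ and corresponding averages $g_\uparrow$ and $g_\downarrow$. The contact field is $A(n_\uparrow-n_\downarrow)$, where $n_\sigma$ is the density at the muon. The local propagator is $t_e/V^2-1/V$, so the normal local density of states per spin is $\rho_0=\sin^2\delta/\pi^2N_0V^2$.

The change of $t_e$ caused by pairing is $O(\Delta_m^2/N_0\omega^2)$, so the limit may again be taken term by term. The identity $\tau(g)-\tau(1)=\tau(g)(1-g^2)\sin^2\delta$ shows that $n_\sigma$ changes by

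$$-2\pi\rho_0T\sum_\omega\tau(g_\sigma)(1-g_\sigma^2).$$

The contact Knight shift of the normal state is $|K|=2\mu|A|\rho_0$, where $\mu$ is the quasiparticle moment. Eliminating $A$ and $V$,

$$|B_{\rm spin}|=\frac{\pi|K|}{\mu}\,\Big|\,T\sum_\omega\big[\tau(g_\uparrow)(1-g_\uparrow^2)-\tau(g_\downarrow)(1-g_\downarrow^2)\big]\Big|.\tag{13}$$

Suppose that $|\Delta_\downarrow|=\kappa|\Delta_\uparrow|$ with $0\le\kappa\le1$. The derivative of $|\tau(g)|(1-g^2)$ with respect to $g^2$ is at most $-|\sin\delta\cos\delta|$. By scaling,

$$\int_0^\infty(g_\downarrow^2-g_\uparrow^2)\,d\omega=(1-\kappa)\int_0^\infty(1-g_\uparrow^2)\,d\omega .$$

The last integral is at least $\int_0^\infty(1-g_\uparrow)\,d\omega=\langle|\Delta_\uparrow|\rangle$. For $T\to0$ we therefore have

$$|B_{\rm spin}|\ge\frac{|K|}{4\mu}\,(1-\kappa)\,|\sin2\delta|\,\langle|\Delta_\uparrow|\rangle.\tag{14}$$

Before turning to the data, we relate these results to earlier theory. That the spin of the pairs gives a field of first order in $T_c/\epsilon_F$ is Mineev's result [6], as used in Ref. [4]. Equation (13) supplies the coefficient in terms of the Knight shift and the phase shift.

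The orbital field was taken in Ref. [4] to be smaller by a further factor $T_c/\epsilon_F$. This is the order of the field from currents that flow on the scale of the coherence length $\xi_0$, which are the ones retained by quasiclassical and Ginzburg–Landau treatments [5,9,11]. Equation (9) comes from currents within a few Fermi wavelengths of the muon, and it is of the same order as the spin field. It is small because of its numerical coefficient.

Currents on the atomic scale were obtained by Shevtsov and Sauls, with a $t$ matrix, around electron bubbles in ³He-A [12]. Miyake and Tsuruta evaluated the Biot–Savart field at a muon numerically, for $p$-wave pairing on small lattices [13]. We are not aware of earlier versions of Eqs. (2), (3), (9) or (10).

We now apply Eq. (10) to UPt₃. At weak coupling the gap equation gives [14]

$$\bar\Delta\le1.76\,k_BT_c\exp(-\langle|f|^2\ln|f|\rangle),\qquad f=\Delta_{\mathbf k}/\bar\Delta,$$

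with equality at $T=0$. The exponential is at most 1 by convexity, and it is close to 0.87 for both $Y_{21}$ and $Y_{32}$. We take $T_c=0.5$ K and $k_F=1.08$ Å⁻¹, which corresponds to three carriers per formula unit of volume 70.5 Å³. Then $B_0\le20$ μT, and

$$|B_{\rm orb}|\le3.3\ \mu{\rm T}\qquad(E_{1g}\text{ or }E_{2u},\ \text{any phase shift}).\tag{15}$$

For the two lowest harmonics the bound is 2.9 μT. For the $E_{2u}$ state with $\delta=\pi/4$ and $T\to0$, Eqs. (10) and (11) place the field between 1.0 and 2.1 μT. Without the condition of oddness in $k_z$ the bound is 10 μT.

The field of the $E_{1g}$ and $E_{2u}$ states points along $\pm\mathbf c$. It is uncorrelated with the nuclear fields, which have zero mean. The short-time polarization fitted in Ref. [4] is $1-\Delta_{\rm KT}^2t^2$, where $\Delta_{\rm KT}^2$ is $\gamma_\mu^2/2$ times the mean square field transverse to the muon spin. The width $w=\Delta_{\rm KT}/\gamma_\mu$ is therefore unchanged when the spin is along $\mathbf c$. When the spin lies in the basal plane it changes by

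$$\delta w=\sqrt{w^2+B^2/2}-w\le\frac{B^2}{4w}.\tag{16}$$

Reference [4] places the measured rate about 10% from a calculated 0.061 MHz and attributes the difference to larger muon–Pt distances. We therefore take $\Delta_{\rm KT}\simeq0.055$ MHz, or $w\simeq65$ μT. Equations (15) and (16) give

$$\delta w<0.05\ \mu{\rm T},\tag{17}$$

at least 60 times below the experimental bound of 3 μT.

We read that bound as the resolution on $w$. It then limits the field itself only to $|B|\lesssim28$ μT, about eight times the value in Eq. (15). The increase of about 0.01 MHz in the data of Luke *et al.* would require $|B|\simeq57$ μT, which the orbital field of this model cannot supply.

Nonunitary states behave differently. Take, for illustration, $|K|=10^{-3}$, $\mu=\mu_B$ and $\langle|\Delta_\uparrow|\rangle/k_B=0.7$ K, with the pair spin along $\mathbf c$. Equation (14) gives a contact field of at least $260\,(1-\kappa)|\sin2\delta|$ μT. Unless a dipolar field cancels it, the null result then requires $(1-\kappa)|\sin2\delta|\lesssim0.1$.

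The two parts of this work have different scope. Equations (2) and (3) are exact within mean-field theory, but for a Knight shift of $10^{-3}$ they allow fields of a few mT. The much lower values in Eqs. (15) and (17) belong to the point-scatterer model. That model omits higher partial waves, the real Fermi surface, the atomic orbital moments of uranium and all defects other than the muon. It also omits the relaxation of the gap around the muon. Power counting puts this relaxation at relative order $1/k_F\xi_0$, up to logarithms, but we have not proved that estimate. Adding the 0.6 μT of Ref. [5] to Eq. (15) would raise $\delta w$ only to about 0.06 μT.

In summary, a short-range field induced by superconductivity at a muon is at most linear in the gap for any pairing state, and it obeys a bound that is attained near $T_c$. For a point-like muon the orbital field is already of this order, but in the $E_{1g}$ and $E_{2u}$ states of UPt₃ it lies far below the resolution of zero field μSR. Within this model the null result of Ref. [4] is expected for a chiral B phase of either parity. It does not favour singlet over triplet pairing, and what it constrains is the net spin of the pairs.
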